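\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\Pw}{\mathrm P}
\newcommand{\Ew}{\mathrm E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\om}{\omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

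\begin{document}

\title[Reflected random walks among ergodic conductances]
{Reflected random walks among ergodic conductances and the optimal moment condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a quenched invariance principle for a random walk among stationary
ergodic conductances which is reflected at the boundary of a uniform domain in
$\R^d$, $d\ge3$. The conductances and their inverses are required to have moments
of order $p$ and $q$ with $1/p+1/q<2/(d-1)$. We show that the threshold $2/(d-1)$
is optimal, and that in an orthant of dimension at least four first moments do
not suffice.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $D$ be a domain in $\R^d$ and consider simple random walk on the part of the
grid $n^{-1}\Z^d$ covered by $D$. For a large class of domains it converges to
reflecting Brownian motion, see \cite{BC08}. If the edges carry random weights,
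one expects the same behaviour for almost every realisation, with an effective
covariance matrix. However, the usual proofs in the full space rely on
translation invariance, which the boundary destroys.

The problem was raised for the half-space in \cite{BB07} and
\cite[Problem~1.9]{Bi11}. Chen, Croydon and Kumagai \cite{CCK15} solved it on
$\Z_+^k\times\Z^{d-k}$ for percolation clusters and for i.i.d.\ conductances
bounded from below. For uniformly elliptic conductances they allow arbitrary
uniform domains. Their method uses two-sided Gaussian heat kernel bounds. We
refer to \cite{Rh10} for an earlier result on reflected diffusions, which holds
in probability.

For general ergodic conductances $\om$ the natural hypotheses are moment bounds,
\begin{equation}\label{eq:mom}
  \EE\big[\om(e)^p\big]<\infty,\qquad \EE\big[\om(e)^{-q}\big]<\infty
  \qquad\text{for all edges } e,
\end{equation}
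where an infinite exponent stands for essential boundedness. On $\Z^d$ the
quenched invariance principle was proved in \cite{ADS15} for $1/p+1/q<2/d$, and
by Bella and Sch\"affner \cite{BS20} for $d\ge 3$ and
\begin{equation}\label{eq:pq}
  \frac1p+\frac1q\;<\;\frac{2}{d-1}.
\end{equation}
They leave open whether \eqref{eq:pq} is optimal for the invariance principle.
For $d=2$ the choice $p=q=1$ is sufficient \cite{Bi11}, and first moments are
generally believed to be the right condition on $\Z^d$, cf.\ \cite{BBT16,An25}.
Less is known in the presence of a boundary. Biskup \cite{Bi23} observed that in
half-spaces and orthants one may reflect the environment and then try to apply
his theorem on deterministic conductances, which requires $1/p+1/q<2/d$.

In this paper we determine the threshold for reflected walks. It is given by
\eqref{eq:pq}, and not by first moments.

\subsection{The model}
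Let $d\ge3$. We write $|x|$ for the maximum norm, measure distances in this norm,
and set $B(z,r):=\{x\in\Z^d:|x-z|\le r\}$. Each nearest neighbour edge
$e=\{x,y\}$ of $\Z^d$ carries a conductance $\om(e)=\om(x,y)$. The law of $\om$
is denoted by $\PP$ and the shifts by $\tau_x$.

\begin{assumption}\label{ass:env}
The law $\PP$ is stationary and ergodic under the shifts of $\Z^d$, and
$0<\om(e)<\infty$ almost surely for every edge $e$.
\end{assumption}

An open connected set $D\subset\R^d$ is \emph{uniform} if there is $C_D<\infty$
such that any $x,y\in D$ are joined by a curve $\gamma:[0,L]\to D$, parametrised
by arc length, with
\begin{equation}\label{eq:unif}
  L\le C_D\,|x-y|,\qquad
  \dist\big(\gamma(t),\partial D\big)\ge C_D^{-1}\min\{t,L-t\}.
\end{equation}
Examples are bounded Lipschitz domains, half-spaces, orthants, and cones over
connected Lipschitz domains of the sphere.

\begin{assumption}\label{ass:dom}
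The domain $D$ is uniform and $0\in\overline D$.
\end{assumption}

For $n\in\N$ let $G_n=(V_n,E_n)$ be the graph formed by the vertices and edges of
all closed unit lattice cubes that meet $nD$. It is connected and contains the
origin. For the orthant it is $\Z_+^d$. The \emph{reflected walk} $X$ is the
variable speed random walk on $G_n$, with generator
\[
  \cL f(x)\;=\;\sum_{y:\{x,y\}\in E_n}\om(x,y)\,\big(f(y)-f(x)\big).
\]
Its law when started at $x$ is $\Pw_x$, with expectation $\Ew_x$. The dependence
on $n$ and $\om$ is suppressed, and we put $X^{(n)}_t:=n^{-1}X_{n^2t}$.

Given a positive definite matrix $\Sigma^2$, let $Z$ be the reflecting Brownian
motion on $\overline D$ associated with the Dirichlet form
$\frac12\int_D\nabla f\cdot\Sigma^2\nabla g$ on $W^{1,2}(D)$. We use the
following known facts, which are collected in \cite[Section~2]{CCK15}. The set
$\partial D$ has Lebesgue measure zero. Functions in $W^{1,2}(D)$ extend to
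$W^{1,2}(\R^d)$ \cite{Jo81}, so that restrictions of functions in
$C_c^\infty(\R^d)$ are dense. The process $Z$ has a transition density which is
jointly continuous up to the boundary and obeys Gaussian bounds for $t\le1$
\cite[Theorem~3.10]{GS11}. In particular, $Z$ can be started at any point of
$\overline D$, and its resolvent maps $C_c(\overline D)$ into $C_b(\overline D)$.

\subsection{Main results}
Let $\Sigma^2$ be the effective covariance matrix of the walk on $\Z^d$, see
\eqref{eq:Sigma} below.

\begin{theorem}[Quenched invariance principle]\label{thm:ip}
Suppose that $d\ge3$, that Assumption~\ref{ass:env} holds, and that
\eqref{eq:mom} holds for some $p,q\in(1,\infty]$ satisfying \eqref{eq:pq}. Then,
for $\PP$-a.e.\ $\om$ and every domain $D$ satisfying Assumption~\ref{ass:dom},
the process $X^{(n)}$ converges in law under $\Pw_0$, in the Skorohod topology,
to $Z$ started at the origin.
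\end{theorem}

To show that \eqref{eq:pq} cannot be relaxed we use the complement of two
opposite orthants,
\[
  D_*\;:=\;\big\{x\in\R^d:\ \min_i x_i<0<\max_i x_i\big\}.
\]
For $d\ge3$ this is a cone over a connected Lipschitz domain of the sphere. Note
that for a cone the graph $G_n$ does not depend on $n$.

\begin{theorem}[Optimality]\label{thm:opt}
Let $p,q\in[1,\infty]$ and suppose that one of the following holds.
\begin{enumerate}[(i)]
\item $d\ge3$, $D=D_*$ and $\dfrac1p+\dfrac1q>\dfrac2{d-1}$.
\item $d\ge4$, $D=(0,\infty)^d$ and
      $\dfrac1p+\dfrac1q>\dfrac{2}{d-1}\cdot\dfrac{d-2}{d-3}$.
\end{enumerate}
Then there is a law $\PP$ satisfying Assumption~\ref{ass:env} and \eqref{eq:mom}
with the following property. For $\PP$-a.e.\ $\om$ there is no sequence of times
$t_n$ such that $n^{-1}X_{t_n}$ converges in law under $\Pw_0$ to an absolutely
continuous probability measure. In particular, the conclusion of
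Theorem~\ref{thm:ip} fails.
\end{theorem}

\begin{corollary}\label{cor:first}
Let $4\le k\le d$. There are stationary ergodic conductances with
$\EE[\om(e)+\om(e)^{-1}]<\infty$ for which the quenched invariance principle
fails on $\Z_+^k\times\Z^{d-k}$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:opt}(ii) in dimension $k$ with $p=q=1$. Extend the
environment constantly in the last $d-k$ variables and give conductance one to
the edges in these directions. The first $k$ coordinates of $X$ then perform the
walk on $\Z_+^k$.
\end{proof}

\begin{remark}
The proof of Theorem~\ref{thm:opt} shows that, with positive probability, the
walk stays forever in a system of thin tubes. This is a statement about its
range, so the theorem applies equally to the constant speed walk and to the
discrete time walk.
\end{remark}

\begin{remark}
We do not treat the case of equality in \eqref{eq:pq}. For the orthant, the two
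theorems locate the threshold only up to the factor $(d-2)/(d-3)$. We make no
claim that \eqref{eq:pq} is optimal for the half-space or for $\Z^d$.
\end{remark}

\subsection{The method}
Theorem~\ref{thm:ip} rests on a mean value inequality for subharmonic functions
which holds up to the boundary. As in \cite{Tr71,ADS15,ADS16}, H\"older's
inequality turns the moment bounds into a weighted Sobolev inequality, which
drives an iteration. The gain from $d$ to $d-1$ comes from the idea of Bella and
Sch\"affner \cite{BS20} to adapt the cut-off function to the subsolution. Their
argument uses the Sobolev inequality on spheres, which may fail on the
intersection of a sphere with a rough domain. We replace it by an estimate for
Riesz potentials on hyperplanes. The mean value inequality yields tightness and
shows that the walk spends little time in sets of small volume. Consequently,
convergence of resolvents in measure is enough to identify the limit, and no heat
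kernel bounds are needed for the walk.

The building block for Theorem~\ref{thm:opt} is a conducting tube with an
insulating coat. Structures of this kind obstruct local boundedness and
sublinearity of the corrector, see \cite{FSS98,BCKW21,AAKT26}. In order that the
walk finds such a tube, we arrange the tubes in a stationary forest which reaches
every site. Stationary trees have been used before to steer random walks in
\cite{BZZ06,BeSa13}. In a reversible setting the difficulty is that the walk can
leave a trunk through its many side branches. The new ingredient is a layout in
which the boundary of $D$ severs the side branches from the trunk that serves the
origin.

Section~\ref{sec:mv} contains the Sobolev and mean value inequalities.
Theorem~\ref{thm:ip} is proved in Section~\ref{sec:ip}, and
Theorem~\ref{thm:opt} in Section~\ref{sec:opt}. The letters $c$ and $C$ stand for
positive constants whose values vary from line to line and never depend on $n$.

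\section{Sobolev and mean value inequalities}\label{sec:mv}

\subsection{Setup and preliminaries}
Since \eqref{eq:pq} is a strict inequality, we may assume in
Sections~\ref{sec:mv} and \ref{sec:ip} that $p$ and $q$ are finite. Let
$p':=p/(p-1)$ and
\[
  \mu(x):=\sum_{y\sim x}\om(x,y),\qquad \nu(x):=\sum_{y\sim x}\om(x,y)^{-1},
\]
where the sums run over all neighbours in $\Z^d$. For an edge $e=\{x,x+e_l\}$ we
write $\nabla f(e)=f(x+e_l)-f(x)$. The energy on $G_n$ is
$\cE(f,g):=\sum_{e\in E_n}\om(e)\nabla f(e)\nabla g(e)$, and $\cE(f):=\cE(f,f)$.
Functions on $V_n$ are extended by zero in sums over vertices. We call $v$
\emph{subharmonic} on a set $B$ if $\cL v\ge0$ on $B\cap V_n$. For finitely
supported $\eta$, summation by parts gives
\begin{equation}\label{eq:cacc}
  \cE(\eta v)+\sum_{x\in V_n}\eta(x)^2\,v(x)\,\cL v(x)
  \;=\;\sum_{\{x,y\}\in E_n}\om(x,y)\,v(x)v(y)\,\big(\eta(x)-\eta(y)\big)^2 .
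\end{equation}

Let $(f)_R$ denote the average of $f$ over a lattice box $R$. Suppose that $R$
and $R'$ have all sides comparable to $w$ and share a fixed proportion of their
points. Then the $\ell^1$-Poincar\'e inequality on boxes implies
\begin{equation}\label{eq:boxes}
  \big|(f)_R-(f)_{R'}\big|\;\le\;C\,w^{1-d}
  \sum_{e\subset R\text{ or }e\subset R'}|\nabla f(e)| .
\end{equation}

\subsection{A Sobolev inequality on slices}
We write $|x-e|$ for the distance from $x$ to the nearer endpoint of $e$.

\begin{lemma}\label{lem:riesz}
For $1\le r\le n\diam D$, $f:V_n\to\R$ and $x\in V_n$,
\begin{equation}\label{eq:riesz}
  |f(x)|\;\le\;C\sum_{e\in E_n}\frac{|\nabla f(e)|}{(1+|x-e|)^{d-1}}
  \;+\;\frac{C}{r^{d}}\sum_{y\in V_n}|f(y)| ,
\end{equation}
with $C=C(d,C_D)$. Moreover, there is $c_0=c_0(d,C_D)>0$ such that the last term
may be omitted if $r\le c_0\,n\diam D$ and $f$ is supported in a box $B(z,2r)$.
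\end{lemma}

\begin{proof}
For bounded $r$, inequality \eqref{eq:riesz} is trivial. Otherwise pick
$x'\in nD$ in a unit cube containing $x$, and $y\in nD$ with $|y-x'|=r/3$. Let
$\gamma$ be a curve from $x'$ to $y$ as in \eqref{eq:unif} for the domain $nD$.
Its length $L$ is comparable to $r$. Put $c:=1/(2C_D)$ and $t_m:=(1+c/2)^mt_0$,
where $t_0$ is a large constant. For $t_m\le L/2$ the box
\[
  R_m:=\Z^d\cap\big(\gamma(t_m)+[-ct_m,ct_m]^d\big)
\]
belongs to $G_n$ together with its edges, and \eqref{eq:boxes} applies to
consecutive boxes. If $e\subset R_m$, then $1+|x-e|\le Ct_m$. Hence
\[
  \sum_{m:\,e\subset R_m}t_m^{1-d}\;\le\;C\,(1+|x-e|)^{1-d}.
\]
The cubes meeting $\gamma([0,t_0])$ provide a path of bounded length in $G_n$
from $x$ to $R_0$, and the last box contains at least $cr^d$ points. Telescoping
gives \eqref{eq:riesz}.

Now let $f$ be supported in $B(z,2r)$. We apply \eqref{eq:riesz} with $Mr$ in
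place of $r$ and sum over $x\in B(z,2r)$. For a large constant $M=1/c_0$ the last
term can be absorbed, and we get $\sum|f|\le Cr\sum_e|\nabla f(e)|$. Thus, for
$x\in B(z,2r)$, the last term in \eqref{eq:riesz} is bounded by a constant times
the first.
\end{proof}

We say that $(z,r)\in V_n\times\N$ is \emph{$\Lambda$-regular} if
\[
  r\le c_0\,n\diam D\qquad\text{and}\qquad
  \sum_{x\in B(z,3r)}\big(\mu(x)^p+\nu(x)^q\big)\le\Lambda\,r^d .
\]
In the rest of this section constants depend only on $d,p,q,C_D$ and $\Lambda$.
Set $s:=2q/(q+1)$. Condition \eqref{eq:pq} is equivalent to
$1/s-1/(d-1)<1/(2p')$. Therefore we can fix an exponent $\ell<\infty$ with
\begin{equation}\label{eq:ell}
  \ell>2p',\qquad \sigma:=\frac1s-\frac1\ell\in\Big(0,\frac1{d-1}\Big).
\end{equation}

\begin{prop}[Sobolev inequality]\label{prop:sob}
Let $(z,r)$ be $\Lambda$-regular and $S_k:=\{x\in V_n:|x-z|=k\}$. If $f$ is
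supported in $B(z,2r)$, then
\[
  \frac1r\sum_{k=0}^{2r}\Big(r^{1-d}\sum_{x\in S_k}|f(x)|^\ell\Big)^{1/\ell}
  \;\le\;C\,\big(r^{2-d}\,\cE(f)\big)^{1/2}.
\]
\end{prop}

\begin{proof}
Let $h(y):=\sum_{e\in E_n,\,e\ni y}|\nabla f(e)|$, which is supported in
$B(z,3r)$, and let $W(x):=(1+|x|)^{1-d}\one_{\{|x|\le5r\}}$. By
Lemma~\ref{lem:riesz} we have $|f|\le C\,W*h$. H\"older's inequality gives
\[
  \|h\|_{\ell^s(\Z^d)}\;\le\;C\,\cE(f)^{1/2}
  \Big(\sum_{B(z,3r)}\nu^q\Big)^{1/(2q)}\;\le\;C\,r^{d/(2q)}\,\cE(f)^{1/2}.
\]
Fix a coordinate $i$, put $H_k:=\{x\in\Z^d:x_i=k\}$ and define $a>1$ by
$1-1/a=\sigma$. Then $\|W\|_{\ell^a(H_k)}\le C(1+|k|)^{-(d-1)\sigma}$. By Young's
inequality on $\Z^{d-1}$ and \eqref{eq:ell},
\begin{align*}
  \sum_k\|f\|_{\ell^\ell(H_k)}
  &\;\le\;C\sum_{|k|\le5r}\|W\|_{\ell^a(H_k)}\ \sum_{m}\|h\|_{\ell^s(H_m)}\\
  &\;\le\;C\,r^{1-(d-1)\sigma}\;r^{1-1/s}\;r^{d/(2q)}\,\cE(f)^{1/2}
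  \;=\;C\,r^{(d-1)/\ell+2-d/2}\,\cE(f)^{1/2}.
\end{align*}
Since $S_k$ is covered by the $2d$ hyperplanes $\{x_i=z_i\pm k\}$, the claim
follows by summing over $i$.
\end{proof}

\subsection{The mean value inequality}
Set $\theta:=1/(2p')$.

\begin{prop}\label{prop:mv}
Let $(z,r)$ be $\Lambda$-regular and let $u:V_n\to[0,1]$ be subharmonic on
$B(z,2r)$. Then
\begin{equation}\label{eq:mv}
  u(z)\;\le\;C\,\Big(r^{-d}\sum_{x\in B(z,2r)}u(x)\Big)^{\theta}.
\end{equation}
\end{prop}

\begin{proof}
We may assume $r\ge8$. Let $J$ be the largest integer with $2^{J+3}\le r$. In the
first two steps we only use that $u$ is non-negative and subharmonic. Put
\[
  \rho_j:=r+\lfloor2^{-j}r\rfloor,\qquad v_j:=\big(u-1+2^{-j}\big)_+ .
\]
Each $v_j$ is subharmonic on $B(z,2r)$. We construct radial cut-off functions
$\eta_0,\dots,\eta_J$ with $\eta_j=1$ on $B(z,\rho_{j+1})$ and $\eta_j(x)=0$ for
$|x-z|\ge\rho_j$, and we set $Y_j:=r^{2-d}\cE(\eta_jv_j)$. For $\eta_0$ we take
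the linear interpolation.

\emph{Step 1: Choice of the cut-off.} Suppose that $j<J$ and that $\eta_j$ has
been chosen. There are at least $2^{-j-3}r$ integers $k$ in
$[\rho_{j+2},\rho_{j+1})$. We apply Proposition~\ref{prop:sob} to $\eta_jv_j$,
which equals $v_j$ on $B(z,\rho_{j+1})$. By Markov's inequality, at least half of
these $k$ satisfy, for both $i=k$ and $i=k+1$,
\[
  \Big(r^{1-d}\sum_{S_i}v_j^\ell\Big)^{1/\ell}\le C\,2^jY_j^{1/2},
  \qquad r^{1-d}\sum_{S_i}\mu^p\le C\,2^j .
\]
Let $\mathcal K$ be the set of these $k$. We let $\eta_{j+1}$ decrease by
$1/|\mathcal K|$ between the radii $k$ and $k+1$ if $k\in\mathcal K$, and keep it
constant otherwise. Note that $v_{j+1}^{2p'}\le2^{(j+1)(\ell-2p')}v_j^\ell$.
Hence \eqref{eq:cacc} and H\"older's inequality give
\[
  \cE(\eta_{j+1}v_{j+1})\;\le\;\frac1{|\mathcal K|^2}\sum_{k\in\mathcal K}\
  \sum_{S_k\cup S_{k+1}}\mu\,v_{j+1}^2
  \;\le\;\frac{C^{j+1}\,r^{d-1}}{|\mathcal K|}\;Y_j^{\ell/(2p')} .
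\]
Thus $Y_{j+1}\le C_1^{j+1}Y_j^\kappa$ with $\kappa:=\ell/(2p')>1$ and some
constant $C_1$.

\emph{Step 2: Iteration.} Let $b:=\max\{C_1^{1/(\kappa-1)},2^{d+1}\}$ and define
$\ve_0$ by $C_1\ve_0^{\kappa-1}=1/b$. If $Y_0\le\ve_0$, then
$Y_j\le\ve_0b^{-j}$ for all $j\le J$ by induction. Since $2^J\ge r/16$, we obtain
$Y_J\le Cr^{-d-1}$. The term $k=0$ in Proposition~\ref{prop:sob} now shows that
\[
  v_J(z)\;\le\;C\,r^{1+(d-1)/\ell}\,Y_J^{1/2}\;\le\;C,
\]
because $\ell>2$. So $Y_0\le\ve_0$ implies $u(z)\le C$. By homogeneity,
$u(z)^2\le CY_0$ in general.

\emph{Step 3: Conclusion.} By \eqref{eq:cacc}, H\"older's inequality and $u\le1$,
\[
  Y_0\;\le\;C\,r^{-d}\sum_{B(z,2r)}\mu\,u^2
  \;\le\;C\,\Big(r^{-d}\sum_{B(z,2r)}u\Big)^{1/p'} .\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:exit}
Let $(z,r)$ be $\Lambda$-regular and let $T$ be the exit time of $X$ from
$B(z,4r)$. Then $\Pw_z[T\le t]\le C\,(t/r^2)^{\theta/2}$ for all $t>0$.
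\end{corollary}

\begin{proof}
The function $v(x):=\Ew_x[e^{-T/t}]$ satisfies $\cL v=v/t$ on $B(z,4r)\cap V_n$.
We use \eqref{eq:cacc} with the linear cut-off between the radii $2r$ and $3r$.
This gives $\sum_{B(z,2r)}v^2\le Ctr^{d-2}$. The claim follows from the
Cauchy--Schwarz inequality, Proposition~\ref{prop:mv} and
$\Pw_z[T\le t]\le e\,v(z)$.
\end{proof}

\section{Invariance principle}\label{sec:ip}

In this section we work under the hypotheses of Theorem~\ref{thm:ip}. We fix
$\om$ outside a null set on which the ergodic theorem or the properties of the
corrector recalled below fail. This null set does not depend on $D$. By the
ergodic theorem there are $\Lambda<\infty$ and $r_0=r_0(\om)\in\N$ such that
\begin{equation}\label{eq:erg}
  \sum_{B(0,3r)}\big(\mu^p+\nu^q\big)\le\Lambda\,r^d\qquad\text{for all }r\ge r_0 .
\end{equation}

\subsection{Tightness and occupation times}

\begin{prop}\label{prop:tight}
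For every $n$ the walk does not explode. The laws of $X^{(n)}$ under $\Pw_0$ are
tight, and all limit points are supported on continuous paths in $\overline D$.
\end{prop}

\begin{proof}
If $D$ is unbounded, then $(0,r)$ is $\Lambda$-regular for all $r\ge r_0$. By
Corollary~\ref{cor:exit} there is no explosion, and for $M\in\N$ and $n\geq r_0$,
\begin{equation}\label{eq:contain}
  \Pw_0\Big[\sup_{s\le t}|X^{(n)}_s|>4M\Big]\;\le\;C\,(t/M^2)^{\theta/2}.
\end{equation}
If $D$ is bounded, then $G_n$ is finite and \eqref{eq:contain} is trivial for
large $M$. Next fix $M$ and a small $\delta>0$. By \eqref{eq:erg}, for large $n$
all pairs $(z,\lfloor\delta n\rfloor)$ with $z\in V_n\cap B(0,4Mn)$ are
$\Lambda'$-regular for some $\Lambda'=\Lambda'(M,\delta)$. Started at such a
point, $X^{(n)}$ moves by more than $4\delta$ within time $h$ with probability at
most $C(M,\delta)h^{\theta/2}$. Aldous' criterion \cite{Al78} gives tightness.
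The jumps of $X^{(n)}$ have size $1/n$, and $X^{(n)}$ stays within distance $1/n$
of $D$.
\end{proof}

For $\lambda>0$ and a finitely supported $g$ on $V_n$ let
$R_n^\lambda g(x):=\Ew_x\int_0^\infty e^{-\lambda t}g(X_{n^2t})\,dt$. The
function $v=R_n^\lambda g$ is the limit of the resolvents with Dirichlet
conditions on finite sets. It satisfies
\begin{equation}\label{eq:res}
  \lambda v-n^2\cL v=g,\qquad
  \lambda\sum v^2+n^2\cE(v)\le\sum gv,\qquad
  \lambda\sum|v|\le\sum|g| .
\end{equation}

\begin{prop}\label{prop:occ}
If $A_n\subset V_n$ and $|A_n|=o(n^d)$, then $R_n^1\one_{A_n}(0)\to0$.
\end{prop}

\begin{proof}
Fix a small $\delta>0$. For finite $A$, the function $v_A:=R^1_n\one_A$ takes
values in $[0,1]$ and is subharmonic outside $A$.

Let $r_0\le r\le\delta n$ and $A\subset V_n\cap B(0,4r)$, and put
$m:=r^{-d}\sum_{B(0,4r)}v_A$. We apply \eqref{eq:riesz} with radius
$n\min\{1,\diam D\}$ and sum over $x\in B(0,4r)$. By a dyadic decomposition,
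\eqref{eq:erg} implies $\sum_e\om(e)^{-1}(r+|e|)^{2-2d}\le Cr^{2-d}$. Together
with \eqref{eq:res} this yields
\begin{align*}
  m&\;\le\;C\sum_{e\in E_n}\frac{|\nabla v_A(e)|}{(r+|e|)^{d-1}}+C\,\frac{|A|}{n^d}
  \;\le\;C\,r^{1-d/2}\,\cE(v_A)^{1/2}+C\Big(\frac rn\Big)^d\\
  &\;\le\;C\,\frac rn\,m^{1/2}+C\Big(\frac rn\Big)^d .
\end{align*}
Hence $m\le C(r/n)^2$.

For $A=V_n\cap B(0,4r_0)$ we conclude that $v_A(0)\le Cr_0^{d+2}n^{-2}$. For
$A=V_n\cap B(0,4r)\setminus B(0,2r)$, Proposition~\ref{prop:mv} gives
$v_A(0)\le C(r/n)^{2\theta}$. Summing over $r=2^kr_0\le\delta n$ we find
\[
  \limsup_{n\to\infty}R^1_n\one_{V_n\cap B(0,2\delta n)}(0)\;\le\;C\,\delta^{2\theta}.
\]
Finally, for $A=A_n\setminus B(0,2\delta n)$, Proposition~\ref{prop:mv} and
\eqref{eq:res} give $v_A(0)\le C\big((\delta n)^{-d}|A_n|\big)^\theta\to0$. It
remains to let $\delta\to0$.
\end{proof}

\subsection{Convergence of resolvents}
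We need the harmonic coordinates of the full lattice, see
\cite[Section~2]{ADS15} and \cite[Section~2.1]{BS20}. These form a random map
$\Phi:\Z^d\to\R^d$ with stationary increments and $\Phi(0)=0$, such that
$\sum_{y\sim x}\om(x,y)(\Phi(y)-\Phi(x))=0$ for all $x\in\Z^d$. The matrix
\begin{equation}\label{eq:Sigma}
  \Sigma^2_{il}\;:=\;\EE\Big[\sum_{x\sim0}\om(0,x)\,\Phi_i(x)\Phi_l(x)\Big]
  \;=\;2\,\EE\big[\om(0,e_l)\,\Phi_i(e_l)\big]
\end{equation}
is finite and positive definite. The second equality expresses the orthogonality
of $\Phi$ and the corrector $x-\Phi(x)$. Under \eqref{eq:pq} it is shown in
\cite[Proposition~2]{BS20} that, almost surely,
\begin{equation}\label{eq:sublin}
  |\Phi(x)-x|=o(|x|)\qquad\text{as }|x|\to\infty .
\end{equation}

We use the ergodic theorem in the following form. Let $\Xi\in L^1(\PP)$. For
a.e.\ $\om$ and all functions $\phi_n$ on $\Z^d$ such that
$\phi_n(\lfloor n\,\cdot\rfloor)$ are uniformly bounded, are supported in a fixed
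compact set and converge in measure to $\phi$,
\begin{equation}\label{eq:weak}
  n^{-d}\sum_{x}\phi_n(x)\,\Xi(\tau_x\om)\;\longrightarrow\;\EE[\Xi]\int\phi .
\end{equation}
Indeed, for continuous test functions this follows from convergence of averages
over boxes, and the ergodic theorem for $|\Xi|\one_{\{|\Xi|>M\}}$ provides the
uniform integrability needed in general. Since $\partial D$ is a null set,
$\one_{V_n}(\lfloor n\,\cdot\rfloor)\to\one_D$ almost everywhere.

\begin{prop}\label{prop:resolvent}
Let $\lambda>0$, $g\in C_c(\R^d)$ and $u_n:=R_n^\lambda\big(g(\cdot/n)\big)$.
Then $u_n(\lfloor n\,\cdot\rfloor)$ converges in $L^1_{\mathrm{loc}}(D)$ to the
resolvent $R^\lambda g$ of $Z$.
\end{prop}

\begin{proof}
\emph{Step 1: Compactness.} The functions $u_n$ are uniformly bounded. By
\eqref{eq:res}, so are $n^{-d}\sum u_n^2$ and $n^{2-d}\cE(u_n)$. For
$G\in C_c^\infty(D)$ and large $n$,
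\[
  n^{1-d}\sum_x|u_n(x+e_l)-u_n(x)|\,|G(x/n)|
  \;\le\;C\Big(n^{-d}\sum_x\nu(x)\,G(x/n)^2\Big)^{1/2},
\]
and the right-hand side converges to $C\,\EE[\nu(0)]^{1/2}\|G\|_{L^2}$. Hence
$u_n(\lfloor n\,\cdot\rfloor)$ is bounded in $BV_{\mathrm{loc}}(D)$. Along a
subsequence it converges in $L^1_{\mathrm{loc}}(D)$ to some $u$, and the same
estimate shows that $u\in W^{1,2}(D)$.

\emph{Step 2: The limit equation.} Let $F\in C_c^\infty(\R^d)$ and
$F_n(x):=F(\Phi(x)/n)$. By \eqref{eq:sublin}, $F_n$ is supported in $B(0,Cn)$ and
$F_n-F(\cdot/n)\to0$ uniformly. Moreover, uniformly in $e=\{x,x+e_l\}$,
\[
  n\,\nabla F_n(e)\;=\;\sum_i\partial_iF(x/n)\,\nabla\Phi_i(e)
  \;+\;o(1)\,|\nabla\Phi(e)| .
\]
For $G\in C_c^\infty(\R^d)$ put
\[
  I_n^i(G):=n^{1-d}\sum_{e=\{x,x+e_l\}\in E_n}
  \om(e)\,\nabla u_n(e)\,G(x/n)\,\nabla\Phi_i(e).
\]
The Cauchy--Schwarz inequality and \eqref{eq:weak} give
\begin{equation}\label{eq:I}
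  n^{2-d}\cE(u_n,F_n)=\sum_iI_n^i(\partial_iF)+o(1),\qquad
  \limsup_{n\to\infty}|I_n^i(G)|\le C\,\|G\|_{L^2(D)} .
\end{equation}
Suppose that $G$ has compact support in $D$. For large $n$, harmonicity of $\Phi$
gives $\cE\big(\Phi_i,u_nG(\cdot/n)\big)=0$. By the product rule,
\[
  I_n^i(G)\;=\;-\,n^{-d}\sum_{x,l}u_n(x+e_l)\,
  n\Big(G\Big(\frac{x+e_l}n\Big)-G\Big(\frac xn\Big)\Big)\,
  \big(\om\nabla\Phi_i\big)(\{x,x+e_l\}).
\]
By \eqref{eq:weak} and \eqref{eq:Sigma}, this converges along the subsequence to
\[
  -\frac12\sum_l\Sigma^2_{il}\int_Du\,\partial_lG
  \;=\;\frac12\sum_l\Sigma^2_{il}\int_DG\,\partial_lu .
\]
Such $G$ are dense in $L^2(D)$. By the second part of \eqref{eq:I}, $I_n^i(G)$
converges to the expression on the right for every $G\in C_c^\infty(\R^d)$.
Testing \eqref{eq:res} with $F_n$ we arrive at
\[
  \lambda\int_DuF+\frac12\int_D\nabla u\cdot\Sigma^2\nabla F\;=\;\int_DgF .
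\]
By density this holds for all $F\in W^{1,2}(D)$, so $u=R^\lambda g$. As the limit
does not depend on the subsequence, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ip}]
Let $Y$ be a subsequential limit of $X^{(n)}$, which exists by
Proposition~\ref{prop:tight}. Take $\lambda$, $g$ and $u_n$ as in
Proposition~\ref{prop:resolvent}, and extend $u:=R^\lambda g$ to a bounded
continuous function on $\R^d$. For all $M,\ve>0$, the set of
$x\in V_n\cap B(0,Mn)$ with $|u_n(x)-u(x/n)|>\ve$ has $o(n^d)$ elements.
Therefore Proposition~\ref{prop:occ} and \eqref{eq:contain} imply
\begin{equation}\label{eq:replace}
  \Ew_0\int_0^{T}\big|u_n(X_{n^2t})-u(X^{(n)}_t)\big|\,dt\;\longrightarrow\;0
  \qquad\text{for every }T<\infty .
\end{equation}
Let $H$ be a bounded continuous function of the values of a path at finitely many
times in $[0,t_0]$. For $t\ge t_0$ the Markov property gives
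\[
  \Ew_0\Big[H(X^{(n)})\int_0^\infty e^{-\lambda s}g(X^{(n)}_{t+s})\,ds\Big]
  \;=\;\Ew_0\big[H(X^{(n)})\,u_n(X_{n^2t})\big].
\]
We average over $t\in[t_0,t_0+h]$, pass to the limit using \eqref{eq:replace},
and then let $h\to0$. This yields
\[
  \int_0^\infty e^{-\lambda s}\,\Ew\big[H(Y)\,g(Y_{t_0+s})\big]\,ds
  \;=\;\Ew\big[H(Y)\,R^\lambda g(Y_{t_0})\big]\qquad\text{for all }\lambda>0 .
\]
By uniqueness of Laplace transforms and continuity of paths, $Y$ is a Markov
process with the transition function of $Z$. Since $Y_0=0$, the theorem follows.
\end{proof}

\section{Optimality of the moment condition}\label{sec:opt}

In this section we prove Theorem~\ref{thm:opt}. The two cases are treated
together, with $\vartheta:=0$ in case (i) and $\vartheta:=1$ in case (ii). The
graph has vertex set $V=\overline D\cap\Z^d$. For $\beta\in(0,1)$ put
$m:=(1-\beta)(d-1)-\vartheta$. At $\beta=1/(d-1)$ the hypotheses of the theorem
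say that
\[
  m>0,\qquad m\Big(\frac1p+\frac1q\Big)>1+\beta(d-3),\qquad
  (1-\beta)(d-2)>\vartheta .
\]
We fix $\beta>1/(d-1)$ for which these inequalities persist. Then we choose
$\ve>0$ so small that $\alpha:=(1-\ve)m/p$ and $\gamma:=(1-\ve)m/q$ satisfy
\begin{equation}\label{eq:param}
  \alpha+\gamma>1+\beta(d-3),\qquad (1-\beta)(d-2)>\vartheta+d\ve .
\end{equation}
For $j\ge0$ we set
\[
  r_j:=2^j,\qquad w_j:=r_j^\beta,\qquad \varrho_j:=r_j^{1-\ve},\qquad
  a_j:=r_j^{\alpha},\qquad b_j:=r_j^{-\gamma}.
\]
Note that $1\le w_j\le w_{j+1}\le2w_j$.

\subsection{Construction of the environment}
We start from a stationary nested sequence of partitions of $\Z^d$ into cubes of
side $r_j$, obtained by shifting the dyadic partitions by a uniformly distributed
$2$-adic vector. From it we define \emph{cells} of level $j$, each of which is
contained in one cell of level $j+1$, its parent. Each cell receives a
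\emph{hub} in $\R^d$ and a polygonal \emph{path} from its hub to the hub of its
parent.

\emph{Case (i).} The cells are the cubes. The hub of a cube with lowest corner
$z$ and side $r$ is $z+r\xi$, where $\xi:=(-2,3,0,\dots,0)$. To describe the
paths, rescale so that the parent is $[0,2]^d$ and the child is
$\iota+[0,1]^d$ with $\iota\in\{0,1\}^d$. Let
\[
  \Omega_\iota:=\big\{x\in\R^d:\ x_i\le\iota_i\text{ for some }i,\ \
  x_l\ge\iota_l+1\text{ for some }l\big\}.
\]
This is a union of convex sets indexed by the pairs $(i,l)$ with $i\ne l$. Two of
them intersect if they share the index $i$ or the index $l$. Since $d\ge3$, the
set $\Omega_\iota$ is polygonally connected. It is mapped into itself by
expansions about the centre of the child, and hence
$\Omega_\iota\setminus[0,2]^d$ is polygonally connected as well. The latter set
contains the hubs $\iota+\xi$ and $2\xi$. It also contains the \emph{gates}
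$g^1,\dots,g^d$, where
\[
  g^i_i:=1,\qquad
  g^i_l:=\begin{cases}3&\text{if }\iota_i=1,\\-1&\text{if }\iota_i=0,\end{cases}
  \qquad l\ne i .
\]
For each $\iota$ we fix a polygonal path in $\Omega_\iota\setminus[0,2]^d$ which
joins the two hubs and visits all gates. Each gate is listed twice in succession
among its nodes, so that it forms a degenerate segment.

\emph{Case (ii).} A cell of level $j$ consists of those points of a hyperplane
$\{x\in\Z^d:\sum_ix_i=k\}$, $k\in\Z$, whose first $d-1$ coordinates lie in the
projection of a given cube of side $r_j$. Its hub is $z+2r_j(1,\dots,1)$, where
$z$ is the point of the cell with minimal first $d-1$ coordinates. Its path is a
single segment.

\emph{Random displacement.} In both cases the paths form an abstract forest. The
segments of the path of a cell of level $j$ are assigned level $j$, and so are
its nodes, except for the hub of the parent. We move each node of level $j$ by an
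independent uniform vector in $[-\varrho_j,\varrho_j]^d$ and join the nodes by
straight segments as before. A segment of level $j$ is thereby moved by at most
$2\varrho_j$. It has length at most $Cr_j$, and at most $Cr_j^\vartheta$ such
segments come within distance $r_j$ of any given point. Let $P_j\subset\R^d$ be
the union of the displaced segments of level $j$, and let $P_{-1}:=\emptyset$.

\emph{Conductances.} We say that an edge is within $t$ of a set if both of its
endpoints are. By stationarity and averaging over a box of side $r_j$,
\begin{equation}\label{eq:dens}
  \PP\big[e\text{ is within }6w_j\text{ of }P_j\big]
  \;\le\;C\,r_j^{\vartheta+1-d}\,w_j^{d-1}\;=\;C\,r_j^{-m}.
\end{equation}
Thus almost surely this happens for finitely many $j$ only. If it never happens,
we set $\om(e):=1$. Otherwise let $N=N(e)$ be the largest such $j$, and set
\[
  \om(e):=\begin{cases}
   a_N&\text{if $e$ is within $w_N$ of $P_N\cup P_{N-1}$ \quad(a \emph{fast} edge),}\\
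   b_N&\text{otherwise \quad(a \emph{slow} edge).}
  \end{cases}
\]
This environment is stationary. For finite $p$, \eqref{eq:dens} gives
$\EE[\om(e)^p]\le1+C\sum_jr_j^{-\ve m}<\infty$, and for $p=\infty$ we have
$\om\le1$. The moment of order $-q$ is treated in the same way. So
\eqref{eq:mom} holds.

\subsection{The part of the forest inside the domain}
Let $Q_j$ be the cell of level $j$ containing the origin, and let $\Gamma_j$ be
its displaced path. We call a segment of level $j$ \emph{hidden} if its distance
from $\overline D$ exceeds $20w_j$. Consider the segments of the paths of all
proper descendants of $Q_{j+1}$, and delete the hidden ones. Let $\cT_j$ be the
set of remaining segments that are still connected, in the abstract forest, to
the hub of $Q_{j+1}$.

\begin{lemma}\label{lem:geo}
Almost surely there is $j_0$ such that the following holds, where
$\cT:=\bigcup_{j\ge j_0}\cT_j$.
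\begin{enumerate}[(a)]
\item For $j\ge j_0$ the $20w_j$-neighbourhood of $\Gamma_j$ lies in $D$. In
      particular, $\cT_j\subset\cT_{j+1}$ and $\cT_j$ contains the segments of
      $\Gamma_{j_0},\dots,\Gamma_j$.
\item $\cT$ contains finitely many segments of level less than $j_0$. For
      $j\ge j_0$ it contains at most $C$ segments of level $j$, and they lie in
      $\{cr_j\le|x|\le Cr_j\}$.
\item Let $I\in\cT$ have level $j\ge j_0$, and let $I'$ be any segment of level
      $i\ge j-1$ that has no node in common with $I$. Then
      $\dist(I,I')>20\,w_{i\vee j}$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: (a) and (b) in case (i).} Put $\Delta_j:=2\varrho_j+21w_j$. As
$\sum_j\Delta_j/r_j<\infty$, there is almost surely $j_1$ such that, for
$j\ge j_1$, the origin has distance at least $\Delta_j$ from the boundary of the
real cube corresponding to $Q_j$. By the definition of $\Omega_\iota$, every
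point on the undisplaced path of $Q_j$ then has one coordinate $\le-\Delta_j$ and
one coordinate $\ge\Delta_j$. This gives (a).

Now consider a sibling of $Q_j$ with index $\iota$, and a coordinate $i$ in which
$\iota$ differs from the index of $Q_j$. If $\iota_i=1$, then all coordinates of
the gate $g^i$ of the sibling, in the original coordinates of $\R^d$, are
$\ge\Delta_j$. If $\iota_i=0$, they are all $\le-\Delta_j$. In either case the
segment at this gate is hidden. It separates all proper descendants of the
sibling from the hub of $Q_{j+1}$. Consequently, the segments of $\cT$ of level
$j\ge j_1$ belong to children of $Q_{j+1}$, and the others belong to descendants
of $Q_{j_1}$. Since the paths of the children avoid the closed parent cube, (b)
follows.

\emph{Step 2: (a) and (b) in case (ii).} The undisplaced hubs of $Q_j$ and
$Q_{j+1}$ lie in $[r_j,\infty)^d$, which gives (a). All cells in the tree of the
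origin lie in the hyperplane $\sum_ix_i=0$. On their undisplaced segments of
level $j$ the sum of the coordinates lies in $[2dr_j,4dr_j]$. If such a segment
is not hidden, it is therefore within distance $Cr_j$ of the origin, and so is
its cell. There are boundedly many such cells, and (b) follows.

\emph{Step 3: Proof of (c).} We condition on the partitions. By the previous
steps, for large $j$ the segments of $\cT$ of level $j$ belong to a family of at
most $C$ \emph{candidates}, which is determined by the partitions and lies within
distance $Cr_j$ of the origin. Let $I$ be a candidate of level $j$, and let $I'$
have level $i\ge j-1$ and no node in common with $I$. The endpoints $A,B$ of $I'$
are independent of each other and of $I$. For each $t\in[0,1]$ the point
$(1-t)A+tB$ has a density bounded by $\varrho_i^{-d}$. The $Cw_i$-neighbourhood
of $I$ has volume at most $Cr_iw_i^{d-1}$. Taking $Cr_i/w_i$ equally spaced
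values of $t$ we obtain
\[
  \PP\big[\dist(I,I')\le20\,w_{i\vee j}\big]\;\le\;C\,r_i^2\,w_i^{d-2}\varrho_i^{-d}.
\]
For given $i$ there are at most $C(i+2)$ choices of $I$, and only
$Cr_i^\vartheta$ segments $I'$ can come close to them. The expected number of
offending pairs is thus at most
\[
  C\sum_{i\ge0}(i+2)\,r_i^{\vartheta-(1-\beta)(d-2)+d\ve},
\]
which is finite by \eqref{eq:param}. Hence (c) holds once $j_0$ is large enough.
\end{proof}

From now on we fix a realisation for which Lemma~\ref{lem:geo} holds, and we take
$j_0$ large. Let
\[
  K_j:=\{x\in\Z^d:\dist(x,\Gamma_j)\le w_j\},\qquad K:=\bigcup_{j\ge j_0}K_j .
\]
Let $\phi$ be the function which equals $1$ on $[0,3]$ and $0$ on $[4,\infty)$
and is linear in between. For a segment $I$ of level $k$ define
$\psi_I(x):=\phi(\dist(x,I)/w_k)$, and set
\[
  \psi_j:=\max_{I\in\cT_j}\psi_I,\qquad
  U:=\{x\in V:\psi_I(x)>0\text{ for some }I\in\cT\}.
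\]
Then $K\subset U$. The function $\psi_j$ is finitely supported and equals $1$ on
$K_{j_0}\cup\dots\cup K_j$. We write $\cE'$ for the energy on $V$ from which all
edges with both endpoints in $K$ have been omitted.

\begin{lemma}\label{lem:cond}
Let $j\ge j_0$. Every edge with both endpoints in $K_j$ has conductance at least
$a_j$. Moreover, there is $C_0=C_0(\om)<\infty$, independent of $j$, such that
\begin{equation}\label{eq:leak}
  \cE'(\psi_j)\;\le\;C_0+C\sum_{k=j_0}^jb_k\,r_k\,w_k^{d-3}.
\end{equation}
\end{lemma}

\begin{proof}
We first note that
\begin{equation}\label{eq:N}
  N(e)\in\{k,k+1\}\quad\text{if $e$ is within $5w_k$ of a segment $I\in\cT$ of
  level $k\ge j_0$.}
\end{equation}
Indeed, $N(e)\ge k$ by definition. If $N(e)=i\ge k+2$, then $I$ is within
distance $11w_i$ of a segment of level $i$. These two segments have no common
node, which contradicts Lemma~\ref{lem:geo}(c). If both endpoints of $e$ lie in
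$K_j$, then $e$ is within $w_j+1$ of one segment of $\Gamma_j$. By \eqref{eq:N}
it is fast, and the first claim follows.

Now let $e$ be an edge of the graph on $V$ with $\nabla\psi_j(e)\ne0$. Let
$I\in\cT_j$ attain the maximum defining $\psi_j$ at the endpoint where $\psi_j$
is larger, and let $k\le j$ be the level of $I$. Then $e$ is within $5w_k$ of $I$
and $|\nabla\psi_j(e)|\le1/w_k$. The edges with $k<j_0$ belong to a fixed finite
set and contribute $C_0$. Let $k\ge j_0$. If $e$ is slow, then $\om(e)\le b_k$.
By Lemma~\ref{lem:geo}(b) there are at most $Cr_kw_k^{d-1}$ such edges, and they
give the sum in \eqref{eq:leak}.

It remains to show that a fast edge $e$ has both endpoints in $K$. Let $x$ be an
endpoint and $N=N(e)$. Then $x$ is within $w_N$ of a segment $I'$ of level
$i\in\{N-1,N\}$. By \eqref{eq:N} we have $i\ge k-1$, and
$\dist(I,I')\le5w_k+2w_i$. By Lemma~\ref{lem:geo}(c), $I'$ shares a node with
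$I$. It is not hidden, because $x\in\overline D$. Hence either $I'\in\cT_j$, or
$I'$ is the first segment of $\Gamma_{j+1}$. In the first case $e$ is within
$2w_i+1\le3w_i$ of $I'$, so that $\psi_j=1$ at both endpoints. This is excluded.
In the second case $j+1=i\le N\le k+1\le j+1$, and thus $x\in K_{j+1}$.
\end{proof}

\subsection{Confinement of the walk}
Let $\cE_j(f)$ be the part of the energy carried by the edges which are contained
in some $K_i$ with $i\ge j$.

\begin{lemma}\label{lem:resist}
For $j\ge j_0$, $x\in K_j$ and every finitely supported $f:V\to\R$,
\begin{equation}\label{eq:resist}
  f(x)^2\;\le\;C\,a_j^{-1}\,\cE_j(f).
\end{equation}
\end{lemma}

\begin{proof}
Put $\mathcal D:=a_j^{-1}\cE_j(f)$. By Lemma~\ref{lem:cond} we have
$\sum_{e\subset K_i}\nabla f(e)^2\le\mathcal D$ for each $i\ge j$. For
$z\in\Gamma_i$ the box $R_i(z):=\Z^d\cap(z+[-w_i,w_i]^d)$ lies in $K_i$. Choose
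$z\in\Gamma_j$ with $x\in R_j(z)$. We apply \eqref{eq:boxes} and the
Cauchy--Schwarz inequality along a sequence of nested boxes of geometrically
increasing size from $x$ to $R_j(z)$. Since $d\ge3$, this gives
$|f(x)-(f)_{R_j(z)}|\le C\mathcal D^{1/2}$.

Next we move the centre from $z$ to infinity along
$\Gamma_j,\Gamma_{j+1},\dots$, using steps of length $w_i/2$ on $\Gamma_i$ and
stopping at each node. At level $i$ there are at most $Cr_i/w_i$ boxes, and they
have bounded overlap. By \eqref{eq:boxes}, the total change of the averages at
level $i$, including the passage to the next level, is at most
\[
  C\,(r_i/w_i)^{1/2}\,w_i^{1-d/2}\,\mathcal D^{1/2}
  \;=\;C\,r_i^{(1-\beta(d-1))/2}\,\mathcal D^{1/2}.
\]
This is summable because $\beta>1/(d-1)$, and the averages are eventually zero.
\end{proof}

Let $T_A$ denote the entrance time into $A$. In the next statement all times and
events refer to the jump chain, so a possible explosion plays no role.

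\begin{prop}\label{prop:trap}
There is $x\in K$ with $\Pw_x[T_{V\setminus U}=\infty]>0$.
\end{prop}

\begin{proof}
We use basic facts on electrical networks, for which we refer to
\cite[Chapters~2 and~9]{LP16}.

\emph{Step 1: The Green function.} By Lemma~\ref{lem:resist} the network is
transient. Its Green function $g(x,y)$, the expected time spent at $y$ by the
walk started at $x$, satisfies
\begin{equation}\label{eq:green}
  g(x,y)\;\le\;g(y,y)\;\le\;C/a_j\qquad\text{for }y\in K_j .
\end{equation}
The function $g(\cdot,y)$ has finite energy and is a limit of finitely supported
functions, both pointwise and in energy. So \eqref{eq:resist} applies to it. As
$\cE_J(g(\cdot,y))\to0$, we get $\max_{x\in K_J}g(x,y)\to0$ as $J\to\infty$, for
each fixed $y$.

\emph{Step 2: The leakage.} For $y\in K$ let
\[
  \zeta(y):=\sum_{z\in V}\om(y,z)\,\Pw_z\big[T_{V\setminus U}<T_K\big],
\]
where the sum runs over the neighbours of $y$. This quantity does not change if
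the edges with both endpoints in $K$ are deleted. Let
$A:=K_{j_0}\cup\dots\cup K_j$ and $W:=\{x\in V:\psi_j(x)>0\}$. Since $A\subset K$
and $W\subset U$, the event $T_{V\setminus U}<T_K$ implies
$T_{V\setminus W}<T_A$. Therefore $\sum_{y\in A}\zeta(y)$ is at most the
effective conductance between $A$ and $V\setminus W$ in the reduced network. By
Dirichlet's principle and \eqref{eq:leak},
\[
  \sum_{y\in K_{j_0}\cup\dots\cup K_j}\zeta(y)\;\le\;\cE'(\psi_j)
  \;\le\;C_0+C\sum_{k=j_0}^jb_k\,r_k\,w_k^{d-3}.
\]
The sequence $1/a_j$ is non-increasing. Summation by parts, \eqref{eq:green} and
\eqref{eq:param} thus give
\begin{equation}\label{eq:sum}
  \sum_{y\in K}g(y,y)\,\zeta(y)\;\le\;C\,C_0
  +C\sum_{k\ge j_0}r_k^{1+\beta(d-3)-\alpha-\gamma}\;<\;\infty .
\end{equation}

\emph{Step 3: Conclusion.} Let $x\in K$. Decomposing according to the last visit
to $K$ before the walk leaves $U$, we obtain
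\[
  \Pw_x\big[T_{V\setminus U}<\infty\big]\;\le\;\sum_{y\in K}g(x,y)\,\zeta(y).
\]
By Step~1, \eqref{eq:sum} and dominated convergence, the right-hand side is less
than one if $x\in K_J$ and $J$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
The graph is connected. Hence, by Proposition~\ref{prop:trap}, there are a finite
set $F$ and $\eta>0$ such that the walk started at the origin never leaves
$U\cup F$ with probability at least $\eta$.

Suppose that $n^{-1}X_{t_n}$ converges in law to an absolutely continuous
probability measure $\pi$. Fix $\delta\in(0,1)$. By Lemma~\ref{lem:geo}(b), for
large $n$ the set $n^{-1}(U\cup F)\cap\{\delta\le|x|\le1/\delta\}$ lies within
distance $o(1)$ of at most $C(\delta)$ segments contained in a fixed ball. Along
a subsequence these segments converge. Their limits form a $\pi$-null set, so the
portmanteau theorem gives
\[
  \eta\;\le\;\pi\big(\{|x|\le\delta\}\cup\{|x|\ge1/\delta\}\big).
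\]
Letting $\delta\to0$ yields a contradiction.

So far the law of the environment is only known to be stationary. We decompose
the law of the displaced forest into ergodic components. Under almost every
component, $\om$ is well defined and satisfies \eqref{eq:mom}, and the conclusion
of Lemma~\ref{lem:geo} holds almost surely. The law of $\om$ under such a
component is ergodic and has all the required properties.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al78} D.~Aldous.
Stopping times and tightness.
\emph{Ann. Probab.} 6 (1978), 335--340.

\bibitem{An25} S.~Andres.
Homogenization theory of random walks in degenerate random environment.
arXiv:2504.06690.

\bibitem{ADS15} S.~Andres, J.-D.~Deuschel and M.~Slowik.
Invariance principle for the random conductance model in a degenerate ergodic
environment. \emph{Ann. Probab.} 43 (2015), 1866--1891.

\bibitem{ADS16} S.~Andres, J.-D.~Deuschel and M.~Slowik.
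Harnack inequalities on weighted graphs and some applications to the random
conductance model. \emph{Probab. Theory Related Fields} 164 (2016), 931--977.

\bibitem{AAKT26} S.~Armstrong, B.~Avelin, T.~Kuusi and A.~Turpeinen.
Coarse ellipticity and De Giorgi--Nash--Moser theory in the optimal range.
arXiv:2610.11879.

\bibitem{BBT16} M.~Barlow, K.~Burdzy and \'A.~Tim\'ar.
Comparison of quenched and annealed invariance principles for random conductance
model. \emph{Probab. Theory Related Fields} 164 (2016), 741--770.

\bibitem{BS20} P.~Bella and M.~Sch\"affner.
Quenched invariance principle for random walks among random degenerate
conductances. \emph{Ann. Probab.} 48 (2020), 296--316. Numbering as in
arXiv:1902.05793.

\bibitem{BB07} N.~Berger and M.~Biskup.
Quenched invariance principle for simple random walk on percolation clusters.
\emph{Probab. Theory Related Fields} 137 (2007), 83--120.

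\bibitem{BeSa13} N.~Berger and M.~Salvi.
On the speed of random walks among random conductances.
\emph{ALEA Lat. Am. J. Probab. Math. Stat.} 10 (2013), 1063--1083.

\bibitem{Bi11} M.~Biskup.
Recent progress on the random conductance model.
\emph{Probab. Surv.} 8 (2011), 294--373.

\bibitem{Bi23} M.~Biskup.
Homogenization theory of random walks among deterministic conductances.
arXiv:2303.08382.

\bibitem{BCKW21} M.~Biskup, X.~Chen, T.~Kumagai and J.~Wang.
Quenched invariance principle for a class of random conductance models with
long-range jumps. \emph{Probab. Theory Related Fields} 180 (2021), 847--889.

\bibitem{BZZ06} M.~Bramson, O.~Zeitouni and M.~Zerner.
Shortest spanning trees and a counterexample for random walks in random
environments. \emph{Ann. Probab.} 34 (2006), 821--856.

\bibitem{BC08} K.~Burdzy and Z.-Q.~Chen.
Discrete approximations to reflected Brownian motion.
\emph{Ann. Probab.} 36 (2008), 698--727.

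\bibitem{CCK15} Z.-Q.~Chen, D.~A.~Croydon and T.~Kumagai.
Quenched invariance principles for random walks and elliptic diffusions in random
media with boundary. \emph{Ann. Probab.} 43 (2015), 1594--1642.

\bibitem{FSS98} B.~Franchi, R.~Serapioni and F.~Serra Cassano.
Irregular solutions of linear degenerate elliptic equations.
\emph{Potential Anal.} 9 (1998), 201--216.

\bibitem{GS11} P.~Gyrya and L.~Saloff-Coste.
\emph{Neumann and Dirichlet heat kernels in inner uniform domains}.
Ast\'erisque 336, 2011.

\bibitem{Jo81} P.~W.~Jones.
Quasiconformal mappings and extendability of functions in Sobolev spaces.
\emph{Acta Math.} 147 (1981), 71--88.

\bibitem{LP16} R.~Lyons and Y.~Peres.
\emph{Probability on trees and networks}. Cambridge University Press, 2016.

\bibitem{Rh10} R.~Rhodes.
Stochastic homogenization of reflected stochastic differential equations.
\emph{Electron. J. Probab.} 15 (2010), 989--1023.

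\bibitem{Tr71} N.~S.~Trudinger.
On the regularity of generalized solutions of linear, non-uniformly elliptic
equations. \emph{Arch. Rational Mech. Anal.} 42 (1971), 50--62.

\end{thebibliography}

\end{document}
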